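\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{An elementary proof of Salvai's theorem on circles in self dual symmetric $R$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Salvai proved that the circle preserving diffeomorphisms of a self dual symmetric $R$-space $M$ form its big transformation group. His proof depends on the Gindikin--Kaneyuki theorem on generalized conformal structures, on classification tables and on a separate result for spheres. We give a short, uniform proof that needs none of them. A parallelogram argument shows that a circle preserving map is affine on every big cell of $M$, and such a map comes from a Lie algebra automorphism. We also prove, without root systems, Salvai's description of circles as diametrical geodesics.
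\end{abstract}

\section{Introduction}

The M\"{o}bius transformations of the sphere can be recognized by the fact that they take circles to circles. Burstall, Donaldson, Pedit and Pinkall \cite{BP} defined circles in every self dual symmetric $R$-space $M$, and Salvai \cite{Salvai} showed that they determine the big transformation group of $M$ in the same way. This is his main result, Theorem \ref{One} below. (We refer throughout to the 2019 arXiv version of \cite{Salvai}.)

The proof in \cite{Salvai} keeps only the tangent directions of the circles. A comparison of classification tables identifies the boundary of this set of directions with the generalized conformal structure of Gindikin and Kaneyuki. Their rigidity theorem \cite{GK} then gives the result in rank greater than one. In rank one, the classification reduces the problem to the sphere, for which \cite{Jeffers} is quoted.

We use the circles themselves. If a point $\fq$ is sent to infinity, the circles through $\fq$ become the straight lines whose directions lie in an open dense set. These are enough lines to draw the sides and diagonals of a generic parallelogram, so a circle preserving map is affine in each such chart. It therefore conjugates translations to translations, and the infinitesimal translations span the Lie algebra of the group. The complete proof consists of Subsection \ref{SSlines} and the first proof in Section \ref{Proofs}. From the theory of $R$-spaces it uses only the basic facts (F1) and (F2) below.

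The ingredients have classical sources. Sending a point to infinity is the usual device for spheres (see \cite{Cara, Jeffers}). It is also standard for chain geometries over algebras, whose isomorphisms pose the closest problem known to us (see \cite{Herzer, Havlicek}). The parallelogram argument comes from the fundamental theorem of affine geometry; finer versions with restricted directions are given in \cite{AS}. The study of $M$ through its affine charts and the vector fields of its Lie algebra, which goes back to Koecher, is developed in \cite{Bertram, BN}.

We also give a direct proof of the second result of \cite{Salvai}, Theorem \ref{Two} below. The two proofs are independent. We begin with the definitions, following \cite{BP, Salvai}.

\subsection{Self dual symmetric $R$-spaces}

Let $\fg$ be a real simple Lie algebra with Killing form $B$. We write $e^{x}$ for $\exp (\ad_{x})$ and $\Inn (\fg)$ for the group generated by these automorphisms.

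\medskip

\noindent \textbf{Definitions.} A proper subalgebra $\fp$ of $\fg$ is \emph{height one parabolic} if its $B$-orthogonal space $\fp^{\bot }$ is an abelian subalgebra. Two such subalgebras $\fp,\fq$ are \emph{opposite} if $\fp^{\bot }\cap \fq^{\bot }=\{0\}$. An $\Inn (\fg)$-orbit $M$ of height one parabolic subalgebras is a \emph{symmetric $R$-space}. It is \emph{self dual} if it contains every subalgebra opposite to one of its points.

\medskip

From now on $M$ is self dual, and $\Omega _{\fq}$ is the set of points opposite to $\fq\in M$ (a big cell). The following standard facts can be found in Subsections 1.2 and 2.1 of \cite{BP}. Let $\fp,\fq\in M$ be opposite.

\begin{enumerate}
\item[(F1)] There is a unique $z=z(\fp,\fq)\in \fg$, the \emph{characteristic element}, such that
\[
\fg=\fp^{\bot }\oplus (\fp\cap \fq)\oplus \fq^{\bot }
\]
is the decomposition into eigenspaces of $\ad_{z}$ for the eigenvalues $-1,0,1$. The first two summands add up to $\fp$ and the last two to $\fq$.

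\item[(F2)] The set $\Omega _{\fq}$ is open and dense in $M$, and $y\mapsto e^{y}\fp$ is a diffeomorphism from $\fq^{\bot }$ onto $\Omega _{\fq}$.
\end{enumerate}

As $\fq^{\bot }$ is abelian, (F2) makes $\Omega _{\fq}$ an affine space whose translations are the maps $e^{y}$, $y\in \fq^{\bot }$. This affine structure does not depend on $\fp$.

\subsection{Circles}

\noindent \textbf{Definition.} Let $\fp,\fp_{1},\fq\in M$ be pairwise opposite and write $\fp_{1}=e^{y}\fp$ with $y\in \fq^{\bot }$. The \emph{circle} through these points is the curve $c:\R\cup \{\infty \}\rightarrow M$ given by
\begin{equation}
c(t)=e^{ty}\fp,\qquad c(\infty )=\fq.  \label{circle}
\end{equation}
In particular, $c|_{\R}$ is an affinely parametrized line in $\Omega _{c(\infty )}$.

\subsection{The big transformation group}

Fix opposite points $\fp,\fq$ and let $G_{0}$ be the group of automorphisms of $\fg$ preserving both. The \emph{big transformation group} of $M$ is $G=G_{0}\Inn (\fg)$. Equivalently,
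\begin{equation}
G=\{A\in \Aut (\fg)\mid A(M)=M\}.  \label{G}
\end{equation}
Indeed, $G_{0}$ preserves $M$ because $\Inn (\fg)$ is normal in $\Aut (\fg)$. Conversely, let $A(M)=M$. By (F2), $\Inn (\fg)$ is transitive on opposite pairs, so some $k\in \Inn (\fg)$ takes $(\fp,\fq)$ to $(A^{-1}\fp,A^{-1}\fq)$. Then $Ak\in G_{0}$.

\begin{theorem}
\label{One}\emph{\cite{Salvai}} Let $g$ be a diffeomorphism of a self dual symmetric $R$-space $M$, and consider the following conditions.

\smallskip

\emph{a)} $g$ is given by an element of $G$.

\emph{b)} $g\circ c$ is a circle whenever $c$ is a circle.

\emph{c)} $g\circ c$ is a reparametrized circle whenever $c$ is a circle.

\smallskip

\noindent If $\dim M\geq 2$, all three are equivalent. If $\dim M=1$, the same holds provided that the reparametrizations in \emph{c)} are projective.
\end{theorem}

The proviso in dimension one is not stated in \cite{Salvai}, but the assertion is false without it; see Subsection \ref{SSline}.

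\subsection{Diametrical geodesics\label{SSmetric}}

The maximal compact subgroups of $G$ are the centralizers $K$ in $G$ of the Cartan involutions $\tau $ of $\fg$. Given $\tau $, put $x^{\ast }=-\tau x$. Then $\langle x,y\rangle =B(x,y^{\ast })$ is a $K$-invariant inner product, $[x,y]^{\ast }=[y^{\ast },x^{\ast }]$, and the adjoint of $\ad_{x}$ is $\ad_{x^{\ast }}$.

We recall from Subsections 1.2, 2.1 and 2.2 of \cite{BP} that $\tau \fp$ is opposite to $\fp$ for all $\fp\in M$, and that $K$ acts transitively on $M$, making it a symmetric space. The symmetry at $\fp$ is the automorphism equal to $1$ on $\fp\cap \tau \fp$ and to $-1$ on $\fp^{\bot }\oplus (\tau \fp)^{\bot }$. The \emph{canonical} $K$-invariant metric is the one defined by $-B$ on the Lie algebra of $K$; its scale is irrelevant below. Thus the geodesics starting at $\fp$ are
\begin{equation}
\gamma _{y}(s)=e^{s(y-y^{\ast })}\fp,\qquad y\in (\tau \fp)^{\bot },  \label{geodesic}
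\end{equation}
and $\gamma _{y}$ has speed $|y-y^{\ast }|=\sqrt{2}\,|y|$.

A nonconstant geodesic $\gamma $ is \emph{diametrical} if, once parametrized by arc length, it satisfies $d(\gamma (s),\gamma (s+\diam M))=\diam M$ for all $s$. We give $\tan $ the value $\infty $ at its poles.

\begin{theorem}
\label{Two}\emph{\cite{Salvai}} For every circle $c$ in $M$ there is a maximal compact subgroup $K$ of $G$ such that $t\mapsto c(\tan \pi t)$ is a diametrical geodesic of the canonical $K$-invariant metric. Conversely, for any such metric, every diametrical geodesic of least period $1$ equals $t\mapsto c(\tan \pi t)$ for some circle $c$.
\end{theorem}

\section{Preliminaries}

\subsection{Circles and affine lines\label{SSlines}}

The first lemma allows us to place any point of a circle at infinity. It is known from Subsection 4.1 of \cite{BP}, and we include a short proof.

\begin{lemma}
\label{Mobius}If $c$ is a circle and $\phi $ is a projective transformation of $\R\cup \{\infty \}$, then $c\circ \phi $ is a circle.
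\end{lemma}

\noindent \textit{Proof.} Let $c$ be as in (\ref{circle}). For $a\neq 0$ let $\delta _{a}$ act on $\fp^{\bot }$, $\fp\cap \fq$, $\fq^{\bot }$ by the scalars $a^{-1},1,a$. By (F1), it is an automorphism of $\fg$ preserving $\fp$ and $\fq$. Hence $c(a)=\delta _{a}c(1)$ is opposite to $c(0)$. Applying $e^{by}$, we see that $c(a+b)$ is opposite to $c(b)$. So $t\mapsto c(at+b)=e^{tay}c(b)$ is a circle.

Next, $c(1)$ and $\fq$ lie in $\Omega _{\fp}$, so $c(1)=e^{x}\fq$ for some $x\in \fp^{\bot }$. Applying $\delta _{1/t}$ gives $c(1/t)=e^{tx}\fq$. Thus $t\mapsto c(1/t)$ is the circle through $\fq,c(1),\fp$. The maps $t\mapsto at+b$ and $t\mapsto 1/t$ generate the projective group. \hfill $\square $

\begin{lemma}
\label{Affine}Let $V,W$ be finite dimensional real vector spaces with $\dim V\geq 2$, and let $D\subset V\setminus \{0\}$ be open and dense. Let $F:V\rightarrow W$ be a continuous injection that maps every line $a+\R v$ with $a\in V$, $v\in D$ onto a line. Then $F$ is affine.
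\end{lemma}

\noindent \textit{Proof.} We may assume that $F(0)=0$. Take linearly independent $u,v$ such that $u,v,u+v,u-v\in D$. Such pairs are dense in $V\times V$, since each of the five conditions defines an open dense set.

Consider the parallelogram with vertices $0,u,u+v,v$. Its sides and diagonals, regarded as whole lines, are mapped onto six lines, which are distinct because $F$ is injective. The diagonals meet, so their images lie in a plane. This plane contains the images of the four vertices, and hence those of the four sides. Opposite sides have disjoint images, which are parallel because they are coplanar. So $0,F(u),F(u+v),F(v)$ is again a parallelogram, that is,
\[
F(u+v)=F(u)+F(v).
\]
By continuity this holds for all $u,v$, and a continuous additive map is linear. \hfill $\square $

\subsection{Three dimensional subalgebras}

This subsection is needed only for Theorem \ref{Two}. Its two lemmas are known, and we prove them for completeness. For the first one compare \cite[Subsection 4.1]{BP} and \cite[Chapter 5]{BN}.

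\begin{lemma}
\label{Triple}Let $\fp,\fq$ be opposite, $z=z(\fp,\fq)$ and $y\in \fq^{\bot }$. Then $e^{y}\fp$ is opposite to $\fp$ if and only if $[y,x]=2z$ for some $x\in \fp^{\bot }$.
\end{lemma}

\noindent \textit{Proof.} Suppose that $\fr=e^{y}\fp$ is opposite to $\fp$. Write $\fr=e^{x}\fq$ and $\fp=e^{w}\fq$ with $x\in \fp^{\bot }$ and $w\in \fr^{\bot }$. Then
\[
z(\fr,\fq)=e^{y}z=z-y,\qquad z(\fr,\fp)=e^{x}(-z)=-z-x.
\]
Also $z(\fr,\fp)=e^{w}z(\fr,\fq)=z(\fr,\fq)+w$, so $w=y-2z-x$. The relation $[z-y,w]=-w$ now reduces to $[y,x]=2z$.

Conversely, let $[y,x]=2z$ and suppose that $v$ and $e^{y}v$ both lie in $\fp^{\bot }$. Then $[y,v]$, the component of $e^{y}v$ in $\fp\cap \fq$, vanishes. Since also $[x,v]=0$, we get $-2v=[[y,x],v]=0$. Hence $e^{y}\fp^{\bot }\cap \fp^{\bot }=\{0\}$. \hfill $\square $

\bigskip

Now fix a Cartan involution $\tau $ and $\fp\in M$, and put $V=(\tau \fp)^{\bot }$ and $z=z(\fp,\tau \fp)$. Uniqueness in (F1) gives $z^{\ast }=z$. Since $V$ is abelian and $B$ is invariant, for $a,b,c\in V$ we have
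\begin{equation}
[[a,b^{\ast }],c]=[[c,b^{\ast }],a],\qquad \langle z,[a,a^{\ast }]\rangle =|a|^{2}.  \label{identities}
\end{equation}

A nonzero $u\in V$ is a \emph{tripotent} if $h=[u,u^{\ast }]$ satisfies $[h,u]=2u$. Then $u,h,u^{\ast }$ is a standard basis of a copy of $\mathfrak{sl}_{2}(\R)$, which commutes with $z-\frac{1}{2}h$. Computing in $SL_{2}(\R)$ we obtain
\begin{align}
e^{s(u-u^{\ast })}z& =z-\tfrac{1}{2}h+\tfrac{1}{2}\left( (\cos 2s)\,h-(\sin 2s)(u+u^{\ast })\right) ,  \label{rotation} \\
e^{s(u-u^{\ast })}\fp& =e^{(\tan s)u}\fp\qquad \text{for }|s|<\pi /2.  \label{tangent}
\end{align}
The second formula follows from
\[
\begin{pmatrix}
\cos s & \sin s \\
-\sin s & \cos s
\end{pmatrix}
=
\begin{pmatrix}
1 & \tan s \\
0 & 1
\end{pmatrix}
\begin{pmatrix}
1/\cos s & 0 \\
-\sin s & \cos s
\end{pmatrix},
\]
where the last factor fixes $\fp$ because $h,u^{\ast }\in \fp$. Moreover $|h|^{2}=\langle [h,u],u\rangle =2|u|^{2}$, so (\ref{identities}) gives
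\begin{equation}
|z-\tfrac{1}{2}h|^{2}=|z|^{2}-\tfrac{1}{2}|u|^{2}.  \label{norm}
\end{equation}

The next lemma is the spectral theorem for positive Jordan triple systems (see \cite{Loos}). The proof is the usual power associativity argument, written with brackets.

\begin{lemma}
\label{Spectral}Every nonzero $y\in V$ can be written as $\sum \lambda _{i}u_{i}$, where $\lambda _{i}>0$ and the $u_{i}$ are tripotents with $\langle u_{i},u_{j}\rangle =0$ and $[u_{i},u_{j}^{\ast }]=0$ for $i\neq j$. Moreover, $\sum u_{i}$ is a tripotent.
\end{lemma}

\noindent \textit{Proof.} Put $H=[y,y^{\ast }]=H^{\ast }$, $y_{j}=(\ad_{H})^{j}y\in V$ and $E_{j,k}=[y_{j},y_{k}^{\ast }]$. Then
\begin{equation}
[H,E_{j,k}]=E_{j+1,k}-E_{j,k+1}.  \label{shift}
\end{equation}
Suppose that all $E_{j,k}$ with $j+k=n$ equal one element $E$, as is trivially the case for $n=0$. Then $E^{\ast }=E$, and $[E,y]=[[y_{n},y^{\ast }],y]=y_{n+1}$ by (\ref{identities}). Summing (\ref{shift}) over $j+k=n$, we get
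\[
(n+1)[H,E]=E_{n+1,0}-E_{0,n+1}=[E,[y,y^{\ast }]]=-[H,E].
\]
So $[H,E]=0$, and by (\ref{shift}) all $E_{j,k}$ with $j+k=n+1$ coincide. By induction, every $E_{j,k}$ commutes with $H$.

Write $y=\sum w_{i}$, where the $w_{i}\in V$ are eigenvectors of the symmetric operator $\ad_{H}$ with distinct eigenvalues $\mu _{i}$. They are mutually perpendicular. They are also linear combinations of the $y_{j}$, so
\[
0=[H,[w_{i},w_{j}^{\ast }]]=(\mu _{i}-\mu _{j})[w_{i},w_{j}^{\ast }].
\]
Put $H_{i}=[w_{i},w_{i}^{\ast }]$. For $i\neq j$ we have $[w_{i},w_{j}^{\ast }]=0$, and hence $[H_{j},w_{i}]=0$ by (\ref{identities}). Thus $H=\sum H_{i}$ and $[H_{i},w_{i}]=\mu _{i}w_{i}$. It follows that $\mu _{i}|w_{i}|^{2}=|H_{i}|^{2}$, which is positive since $\langle z,H_{i}\rangle =|w_{i}|^{2}$. Now $\lambda _{i}=\sqrt{\mu _{i}/2}$ and $u_{i}=w_{i}/\lambda _{i}$ have all the stated properties. \hfill $\square $

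\section{Proofs of the theorems\label{Proofs}}

\noindent \textit{Proof of Theorem \ref{One}.} An element $A\in G$ preserves opposition and satisfies $A(\fq^{\bot })=(A\fq)^{\bot }$ and $Ae^{ty}\fp=e^{tAy}A\fp$. So a) implies b), which clearly implies c). Assume c).

\medskip

\noindent \emph{Step 1. For each $\fq\in M$, $g$ restricts to an affine map $\Omega _{\fq}\rightarrow \Omega _{g(\fq)}$.}

\smallskip

Choose $\fp\in \Omega _{\fq}$ and identify $\Omega _{\fq}$ with $\fq^{\bot }$ by (F2). Since $\Omega _{\fp}$ is open and dense in $M$, the set
\[
D=\{y\in \fq^{\bot }\mid e^{y}\fp\in \Omega _{\fp}\}
\]
is open and dense in $\fq^{\bot }$, and it does not contain $0$. For $a\in \fq^{\bot }$ and $y\in D$, the curve $c(t)=e^{a+ty}\fp$, $c(\infty )=\fq$ is a circle, being the image of the circle (\ref{circle}) under $e^{a}$. By c), $g$ maps its trajectory onto that of a circle $\bar{c}$, and by Lemma \ref{Mobius} we may assume that $\bar{c}(\infty )=g(\fq)$. So $g$ maps the line $a+\R y$ onto the line $\bar{c}(\R)$ of $\Omega _{g(\fq)}$. As $a$ is arbitrary, $g(\Omega _{\fq})\subset \Omega _{g(\fq)}$.

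If $\dim M\geq 2$, the claim follows from Lemma \ref{Affine}. If $\dim M=1$, the reparametrization is projective, so $g\circ c$ is itself a circle by Lemma \ref{Mobius}. Then $c$ and $g\circ c$ parametrize the lines $\Omega _{\fq}$ and $\Omega _{g(\fq)}$ affinely, and the claim follows again.

\medskip

\noindent \emph{Step 2. The map $g$ is given by an automorphism of $\fg$.}

\smallskip

Let $L_{\fq}:\fq^{\bot }\rightarrow g(\fq)^{\bot }$ be the linear part of the map in Step 1. It is injective, hence an isomorphism. By its definition,
\begin{equation}
g\circ e^{x}=e^{L_{\fq}x}\circ g\qquad \text{for all }x\in \fq^{\bot }  \label{conjugate}
\end{equation}
on $\Omega _{\fq}$, and therefore on all of $M$, by density.

Associate with $x\in \fg$ the vector field on $M$ with flow $e^{-tx}$. This is a nonzero Lie algebra homomorphism, so it is injective, because $\fg$ is simple. We use it to regard $\fg$ as a Lie algebra of vector fields. Then (\ref{conjugate}) says that the push forward $g_{\ast }$ maps $\fq^{\bot }$ onto $g(\fq)^{\bot }$, for every $\fq\in M$.

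The span of all the spaces $\fq^{\bot }$ is nonzero and $\Inn (\fg)$-invariant, so it is an ideal and equals $\fg$. Hence $g_{\ast }$ maps $\fg$ onto itself. Since $g_{\ast }$ preserves brackets, it restricts to an automorphism $A$ of $\fg$ with $A(\fq^{\bot })=g(\fq)^{\bot }$. Taking $B$-orthogonal spaces, we get $A\fq=g(\fq)$ for all $\fq\in M$. By (\ref{G}), $A\in G$. \hfill $\square $

\bigskip

\noindent \textbf{Remark.} Smoothness of $g$ can be dropped. Step 1 applies to any homeomorphism satisfying c). It shows that such a map is an affine isomorphism on each of the open sets $\Omega _{\fq}$, which cover $M$, and so it is a diffeomorphism.

\bigskip

\noindent \textit{Proof of Theorem \ref{Two}.} We first fix a Cartan involution $\tau $ and find all diametrical geodesics. We use the standard embedding
\[
\iota :M\rightarrow \fg,\qquad \iota (\fr)=z(\fr,\tau \fr).
\]
By (F1) it is injective and $K$-equivariant, it satisfies $\iota (\tau \fr)=-\iota (\fr)$, and its image lies in the sphere of radius $\rho =\sqrt{2\dim M}$. Let $\fp\in M$ be arbitrary and $z=\iota (\fp)$. The initial velocity of $\iota \circ \gamma _{y}$ is $[y-y^{\ast },z]=-(y+y^{\ast })$, of norm $\sqrt{2}\,|y|$. So $\iota $ preserves lengths of curves, and comparison with the sphere gives
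\begin{equation}
d(\fr,\tau \fr)\geq \pi \rho \qquad \text{for all }\fr\in M.  \label{lower}
\end{equation}

Let $\gamma _{y}$, $y\neq 0$, be minimizing on $[0,1]$, with length $\ell $. Write $y=\sum \lambda _{i}u_{i}$ as in Lemma \ref{Spectral}. The elements $u_{i}-u_{i}^{\ast }$ commute with each other, and $e^{\pi (u_{i}-u_{i}^{\ast })}$ fixes $z$, hence $\fp$, by (\ref{rotation}). So replacing one $\lambda _{i}$ by $\lambda _{i}-\pi $ does not change $\gamma _{y}(1)$. Since $\ell ^{2}=2\sum \lambda _{i}^{2}|u_{i}|^{2}$ is minimal, all $\lambda _{i}\leq \pi /2$. Applying (\ref{norm}) to the tripotent $u=\sum u_{i}$, we obtain
\[
\ell ^{2}\leq \tfrac{1}{2}\pi ^{2}|u|^{2}=\pi ^{2}\left( \rho ^{2}-\left\vert z-\tfrac{1}{2}[u,u^{\ast }]\right\vert ^{2}\right) .
\]
Together with (\ref{lower}), this shows that $\diam M=\pi \rho $. It also shows that $\ell =\pi \rho $ forces $y=\frac{\pi }{2}u$ and
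\begin{equation}
[u,u^{\ast }]=2z.  \label{unitary}
\end{equation}
Thus every diametrical geodesic starting at $\fp$ is, up to its speed, a geodesic $\gamma _{u}$ satisfying (\ref{unitary}).

Conversely, let $u\in (\tau \fp)^{\bot }$ satisfy (\ref{unitary}). Then $u$ is a tripotent, $\gamma _{u}$ has speed $2\rho $ by (\ref{norm}), and (\ref{rotation}) becomes
\[
\iota (\gamma _{u}(s))=(\cos 2s)\,z-\tfrac{1}{2}(\sin 2s)(u+u^{\ast }).
\]
So $\gamma _{u}$ has least period $\pi $ and $\gamma _{u}(s+\frac{\pi }{2})=\tau \gamma _{u}(s)$. By (\ref{lower}), it is diametrical. By (\ref{tangent}) and periodicity,
\begin{equation}
\gamma _{u}(\pi t)=c_{u}(\tan \pi t)\quad \text{for all }t,\qquad \text{where }c_{u}(t)=e^{tu}\fp,\ \ c_{u}(\infty )=\tau \fp,  \label{final}
\end{equation}
and $c_{u}$ is a circle by Lemma \ref{Triple}. This proves the second assertion of the theorem.

For the first assertion, let $c$ be the circle (\ref{circle}) and $z=z(\fp,\fq)$. Lemma \ref{Triple} gives $x\in \fp^{\bot }$ with $[y,x]=2z$. Then $y,2z,x$ is a standard basis of a copy of $\mathfrak{sl}_{2}(\R)$, which has the Cartan involution $y\mapsto -x$, $z\mapsto -z$, $x\mapsto -y$. By a theorem of Mostow \cite{Mostow}, every Cartan involution of a semisimple subalgebra of a real semisimple Lie algebra extends to a Cartan involution of the whole algebra. Let $\tau $ be such an extension. Since $\tau z=-z$, we have $\tau \fp=\fq$. Since $y^{\ast }=x$, the vector $u=y$ satisfies (\ref{unitary}). Hence $c=c_{u}$, and (\ref{final}) completes the proof. \hfill $\square $

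\section{Examples}

\subsection{The projective line\label{SSline}}

For $\fg=\mathfrak{sl}_{2}(\R)$ we have $M=\R\cup \{\infty \}$ and $G=PGL_{2}(\R)$. The circles are the projective parametrizations of $M$. For any diffeomorphism $g$ and any circle $c$, the curve $g\circ c=c\circ (c^{-1}\circ g\circ c)$ is a reparametrization of $c$. So the proviso in Theorem \ref{One} cannot be removed.

\subsection{Spheres and split Grassmannians}

For the conformal sphere $S^{n}$, the set $\Omega _{\fq}$ is the complement of a point, with the affine structure given by stereographic projection. Here $D=\R^{n}\setminus \{0\}$, and Step 1 is the classical argument.

For the Grassmannian of $n$-dimensional subspaces of $\mathbb{F}^{2n}$, with $\mathbb{F}=\R$, $\mathbb{C}$ or $\mathbb{H}$, opposite points are complementary subspaces $P,Q$. The big cell determined by $Q$ consists of the graphs of the linear maps $P\rightarrow Q$, and $D$ is the set of isomorphisms. For $n\geq 2$ some lines do not come from circles. The parallelograms used in Lemma \ref{Affine} are those spanned by maps $S,T$ for which $S$, $T$, $S+T$ and $S-T$ are invertible.

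\begin{thebibliography}{99}

\bibitem{AS} S. Artstein-Avidan, B. A. Slomka, \emph{The fundamental theorems of affine and projective geometry revisited}, arXiv:1604.01762.

\bibitem{Bertram} W. Bertram, \emph{Generalized projective geometries: general theory and equivalence with Jordan structures}, Adv. Geom. 2 (2002), 329--369.

\bibitem{BN} W. Bertram, K.-H. Neeb, \emph{Projective completions of Jordan pairs, Part I. The generalized projective geometry of a Lie algebra}, J. Algebra 277 (2004), 474--519; arXiv:math/0306272.

\bibitem{BP} F. E. Burstall, N. M. Donaldson, F. Pedit, U. Pinkall, \emph{Isothermic submanifolds of symmetric $R$-spaces}, J. Reine Angew. Math. 660 (2011), 191--243; arXiv:0906.1692.

\bibitem{Cara} C. Carath\'{e}odory, \emph{The most general transformations of plane regions which transform circles into circles}, Bull. Amer. Math. Soc. 43 (1937), 573--579.

\bibitem{GK} S. Gindikin, S. Kaneyuki, \emph{On the automorphism group of the generalized conformal structure of a symmetric $R$-space}, Differential Geom. Appl. 8 (1998), 21--33.

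\bibitem{Havlicek} H. Havlicek, \emph{From pentacyclic coordinates to chain geometries, and back}, arXiv:1304.1343.

\bibitem{Herzer} A. Herzer, \emph{Chain geometries}, in: Handbook of Incidence Geometry (F. Buekenhout, ed.), Elsevier, Amsterdam, 1995, 781--842.

\bibitem{Jeffers} J. Jeffers, \emph{Lost theorems of geometry}, Amer. Math. Monthly 107 (2000), 800--812.

\bibitem{Loos} O. Loos, \emph{Bounded symmetric domains and Jordan pairs}, Lecture Notes, University of California, Irvine, 1977.

\bibitem{Mostow} G. D. Mostow, \emph{Some new decomposition theorems for semi-simple groups}, Mem. Amer. Math. Soc. 14 (1955), 31--54.

\bibitem{Salvai} M. Salvai, \emph{Circles in self dual symmetric $R$-spaces}, Tohoku Math. J. (2) 73 (2021), 257--275; arXiv:1902.01467.

\end{thebibliography}

\end{document}
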